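\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\fmin}{f_{\min}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Recovering the Topology of a Sampled Manifold\\ by Convex Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $n$ points from a density $f\ge\fmin>0$ on a closed $m$-dimensional
manifold $\cM\subset\R^d$, and surround each by a ball of radius $r\to0$.
Bobrowski and Mukherjee proved that if $nr^m\ge C\log n$, the union of the
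balls has the Betti numbers of $\cM$ with high probability when
$C>(\omega_m\fmin)^{-1}$, and eventually almost surely when
$C>2(\omega_m\fmin)^{-1}$. We give a short proof of this theorem, with the same
constants. The idea is to project onto convex hulls of small pieces of $\cM$,
since these projections map the nearby balls into themselves. The proof uses no
Morse theory, no reach and no curvature estimates. It produces a deformation
retraction onto $\cM$, and it applies unchanged to $C^1$ manifolds.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60D05; secondary 55P10, 52A20.

\noindent\emph{Keywords:} Random Betti numbers, manifold learning, coverage,
convex projection.

\section{Introduction}

Topological manifold learning asks what a finite random sample $\cP$ reveals
about the shape of the manifold $\cM\subset\R^d$ that it came from. The usual
estimator is the union $\cU(\cP,r)$ of the balls of radius $r$ around the
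sample, and the question is how small $r$ may be. Niyogi, Smale and Weinberger
\cite{NSW} showed that, for small $r$, this union deformation retracts onto
$\cM$ once the balls of radius $r/2$ cover $\cM$. Bobrowski and Mukherjee
\cite[Theorem 4.9]{BM} removed the factor of two for random samples: the Betti
numbers are already correct when $nr^m\ge C\log n$ with
$C>(\omega_m\fmin)^{-1}$, which is their condition for coverage at radius $r$
itself. We reprove their result here as Theorem \ref{thm:main}.

The proof in \cite{BM} applies \cite{NSW} at radius $2r$. It then shows, using
Palm theory, that the distance function from $\cP$ is unlikely to have a
critical value between $r$ and $2r$, and concludes by Morse theory for min-type
functions. Critical point counts have since given finer thresholds for the
individual homology groups in related models \cite{B,BO,BW}. We do not address
those thresholds.

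The simplest route to the theorem that we know of in the literature goes through
the work of Attali et al.\ \cite[Theorem 3 and Proposition 5]{A+}, which
sharpens the argument of \cite{NSW}. As observed in
\cite[proof of Theorem 2.3]{ACD}, it implies that an $\eps$-dense sample of a
manifold with reach $\tau>4\eps$ has the correct homotopy type at all radii
between $\eps+\eps^2/\tau$ and $\tau-\eps^2/\tau$. A union bound over a net,
with the volume estimate of \cite[Lemma 5.3]{NSW}, then gives the theorem (see
\cite{KR} for a recent use of this combination). This route moves each point
straight to its nearest point on $\cM$. Such a move can leave the ball in which
it started: on a circle, it takes the midpoint of a short chord farther from
both endpoints. One must therefore show that the other balls cover the rest of
the way. In \cite{A+} this is done by proving that the union meets each normal
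cone in a star-shaped set, using Federer's theory of positive reach \cite{F59},
and then solving a quadratic inequality for $r$.

Our proof avoids this difficulty by choosing a move that cannot leave the ball.
Projecting onto a \emph{convex} set that contains $p$ never increases the
distance to $p$. So we project onto the convex hulls of small pieces of $\cM$,
and average the results. Every point stays in its own ball and arrives within
$o(r)$ of $\cM$, where coverage finishes the job. There is no case analysis, and
normal directions, tangent balls and the reach play no part. The only geometric
input is the mean value inequality for an arbitrary $C^1$ retraction onto $\cM$.
The same inequality gives the volume bound, and Markov's inequality replaces the
net.

For smooth manifolds our deterministic statement, Proposition \ref{prop:retract},
follows from \cite{A+}, and the contribution is its proof, which we have not
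found elsewhere. Several of the ingredients are known. Convex hulls of small
pieces of a shape were used for reconstruction by Attali and Lieutier \cite{AL}
and by Attali, Lieutier and Salinas \cite{ALS}. In the language of \cite{ALS},
the first part of Lemma \ref{lem:flat} says that the convexity defect of $\cM$
at scale $s$ is $o(s)$. The use of a thin covered tube around $\cM$ comes from
\cite{NSW,A+}. Kali\v{s}nik and Le\v{s}nik \cite{KL} glue local deformations of a
union of ellipsoids by a partition of unity, and averaging convex projections is
a classical device in optimization \cite{BB}. Computing the expected uncovered
mass by Fubini's theorem goes back to Robbins \cite{R}.

Section \ref{sec:topology} lists the standard facts that we use, and Section
\ref{sec:model} describes the model. The results are stated in Section
\ref{sec:results} and proved in Section \ref{sec:proofs}.

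\section{Topological Ingredients}\label{sec:topology}

We write $B_r(p)$ for the closed ball in $\R^d$ with center $p$ and radius $r$,
and for a finite set $\cP\subset\R^d$ we put
\[
  \cU(\cP,r):=\bigcup_{p\in\cP}B_r(p).
\]

\subsection{Retractions and Betti Numbers}

A space $X$ \emph{deformation retracts} onto $\cM\subset X$ if there is a
continuous map $H:X\times[0,1]\to X$ such that $H(x,0)=x$ and $H(x,1)\in\cM$ for
all $x\in X$, and $H(x,t)=x$ for all $x\in\cM$ and all $t$. In that case $X$ and
$\cM$ are homotopy equivalent, so their Betti numbers $\beta_k$ agree for all $k$.

If $\cM\subset\R^d$ is a compact smooth submanifold without boundary, then there
are an open set $W\supset\cM$ and a $C^1$ map
\begin{equation}\label{eq:rho}
  \rho:W\to\cM,\qquad \rho(y)=y\ \text{ for all } y\in\cM .
\end{equation}
This is a textbook consequence of the tubular neighborhood theorem
\cite[Theorem 6.24 and Proposition 6.25]{L}. Such a map also exists when $\cM$
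is only of class $C^1$ \cite[3.1.20]{F69}. Any choice of $\rho$ will do.

\subsection{Projections onto Convex Sets}

Let $K\subset\R^d$ be nonempty, compact and convex, and let $\Pi(x)$ be the
point of $K$ nearest to $x$. The map $\Pi$ is $1$-Lipschitz. Indeed, minimality
gives $\langle x-\Pi(x),\Pi(x')-\Pi(x)\rangle\le0$, and adding the same
inequality with $x$ and $x'$ exchanged gives
$\norm{\Pi(x)-\Pi(x')}^2\le\langle x-x',\Pi(x)-\Pi(x')\rangle$. Since $\Pi$
fixes $K$, it follows that
\begin{equation}\label{eq:proj}
  \norm{\Pi(x)-p}\le\norm{x-p}\qquad\text{for all } x\in\R^d,\ p\in K .
\end{equation}

\section{Model Specification and Relevant Definitions}\label{sec:model}

Throughout, $\cM\subset\R^d$ is a compact submanifold without boundary, of
dimension $m\ge1$. It may be smooth, as in \cite{BM}, or merely $C^1$. We denote
its volume measure by $\vol$, and the volume of the unit ball in $\R^m$ by
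$\omega_m$. Let $f$ be a measurable probability density on $\cM$ with
$\fmin:=\inf_{\cM}f>0$, and write $F(A):=\int_{A\cap\cM}f\,d\vol$.

The sample $\cP_n$ is either a Poisson process on $\cM$ with intensity $nf$, or
a set of $n$ independent points with density $f$. For a Borel set $A$, the
probability that $\cP_n$ misses $A$ is $e^{-nF(A)}$ in the first model and
$(1-F(A))^n$ in the second. In both models, therefore,
\begin{equation}\label{eq:void}
  \prob{\cP_n\cap A=\emptyset}\le e^{-nF(A)} .
\end{equation}
The samples for different values of $n$ may depend on each other in any way.
Given radii $r_n$ and a constant $C>0$, we set
\[
  \beta_{k,n}:=\beta_k(\cU(\cP_n,r_n)),\qquad
  \ell_n:=\Big(\frac{C\log n}{n}\Big)^{1/m},
\]
so that the condition $nr_n^m\ge C\log n$ reads $r_n\ge\ell_n$.

\section{Results}\label{sec:results}

The theorem rests on two propositions. The first says that the sample covers
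$\cM$ with a little room to spare.

\begin{prop}[Coverage]\label{prop:cover}
Let $\alpha\in(0,1)$ and $a:=(1-\alpha)^{2m+1}C\omega_m\fmin$. Then, as
$n\to\infty$,
\[
  \prob{\cM\not\subset\cU(\cP_n,(1-\alpha)\ell_n)}=O(n^{1-a}).
\]
\end{prop}

The second is deterministic, and says that any fixed amount of room is enough.

\begin{prop}[Retraction]\label{prop:retract}
For every $\alpha\in(0,1)$ there is $r_0>0$ with the following property. If
$0<r\le r_0$, and $\cP\subset\cM$ is a finite set with
$\cM\subset\cU(\cP,(1-\alpha)r)$, then $\cU(\cP,r)$ deformation retracts onto
$\cM$. The same holds for the union of the open balls of radius $r$.
\end{prop}

Together they give \cite[Theorem 4.9]{BM}, which is parts 1 and 2 below.

\begin{thm}[Recovery of the Betti numbers]\label{thm:main}
Suppose that $r_n\to0$ and $nr_n^m\ge C\log n$.
\begin{enumerate}
\item If $C>(\omega_m\fmin)^{-1}$, then
\[
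  \lim_{n\to\infty}\prob{\beta_{k,n}=\beta_k(\cM)\text{ for all }k}=1 .
\]
\item If $C>2(\omega_m\fmin)^{-1}$, then almost surely there is a random $N$
such that $\beta_{k,n}=\beta_k(\cM)$ for all $k$ and all $n>N$.
\end{enumerate}
In both parts, the equality of Betti numbers can be strengthened to the
statement that $\cU(\cP_n,r)$ deformation retracts onto $\cM$ for every
$r\in[\ell_n,r_0]$, where $r_0>0$ is a constant. The balls may be taken closed
or open.
\end{thm}

A $C^1$ manifold can have reach zero, and then the results of \cite{NSW,A+} do
not apply to it (its $\mu$-reach is still positive for $\mu<1$, see \cite{BFT}).
On the other hand, when the reach is positive, \cite{A+} gives an explicit range
of radii and allows noisy samples. Theorem \ref{thm:main} needs neither of these
refinements, and we do not pursue them.

\section{Proofs}\label{sec:proofs}

\subsection{Elementary Considerations}

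All that we need to know about $\cM$ is that its small pieces are nearly convex
and have nearly the Euclidean volume. Fix $\rho$ and $W$ as in \eqref{eq:rho}.

\begin{lem}\label{lem:flat}
For every $\eps\in(0,1)$ there is $\delta>0$ such that, for all $y\in\cM$ and
$0<s\le\delta$, we have $B_s(y)\subset W$ and
\begin{enumerate}
\item $\norm{z-\rho(z)}\le\eps s$ for every $z\in\conv(\cM\cap B_s(y))$;
\item $\vol(\cM\cap B_s(y))\ge(1-\eps)\,\omega_m s^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta:=\eps/(2m)$. The derivative $D\rho$ is uniformly continuous on a
compact neighborhood of $\cM$. Hence there is $\delta>0$ such that, for every
$y\in\cM$, we have $B_\delta(y)\subset W$ and $\norm{D\rho-D\rho(y)}\le\eta$ on
$B_\delta(y)$. Fix $y$ and write $A:=D\rho(y)$. By the mean value inequality,
\begin{equation}\label{eq:mvi}
  \norm{\rho(u)-\rho(v)-A(u-v)}\le\eta\norm{u-v},\qquad u,v\in B_\delta(y).
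\end{equation}

For part 1, write $z$ as a convex combination $\sum_i\lambda_iu_i$ of points
$u_i\in\cM\cap B_s(y)$. Since $\rho(u_i)=u_i$ and $\sum_i\lambda_i(u_i-z)=0$,
\[
  z-\rho(z)=\sum_i\lambda_i\big[\rho(u_i)-\rho(z)-A(u_i-z)\big].
\]
By \eqref{eq:mvi}, each bracket has norm at most $2\eta s\le\eps s$.

For part 2, note that $A$ is the identity on the tangent space $T_y\cM$, because
$\rho$ is the identity on $\cM$. So by \eqref{eq:mvi}, on the $m$-dimensional
disc in $y+T_y\cM$ with center $y$ and radius $(1-\eta)s$, the map $\rho$
multiplies all distances by factors between $1-\eta$ and $1+\eta$. The image of
this disc therefore lies in $\cM\cap B_s(y)$, and its volume is at least
$(1-\eta)^m\cdot\omega_m(1-\eta)^ms^m\ge(1-\eps)\omega_ms^m$.
\end{proof}

\subsection{The Coverage Regime}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Put $\kappa:=(1-\alpha)\omega_m\fmin$ and $s:=(1-\alpha)\ell_n$. For large $n$,
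part 2 of Lemma \ref{lem:flat} gives $F(B_t(y))\ge\kappa t^m$ for all $y\in\cM$
and $0<t\le s$. Consider the random set
\[
  V:=\cM\setminus\cU(\cP_n,(1-\alpha)s).
\]
By Fubini's theorem and \eqref{eq:void},
\[
  \mathbb{E}\,F(V)=\int_{\cM}\prob{\cP_n\cap B_{(1-\alpha)s}(y)=\emptyset}dF(y)
  \le e^{-n\kappa(1-\alpha)^ms^m}=n^{-a}.
\]
If some $y\in\cM$ lies outside $\cU(\cP_n,s)$, then
$\cM\cap B_{\alpha s}(y)\subset V$, and so $F(V)\ge\kappa(\alpha s)^m$. Markov's
inequality now gives
\[
  \prob{\cM\not\subset\cU(\cP_n,s)}\le\frac{n^{-a}}{\kappa(\alpha s)^m}
  =\frac{n^{1-a}}{\kappa\,\alpha^m(1-\alpha)^m\,C\log n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:retract}]
Take $\delta$ from Lemma \ref{lem:flat} with $\eps=\alpha/7$, and put
$r_0:=\delta/6$. For $q\in\cP$, let $\Pi_q$ be the projection onto the compact
convex set $K_q:=\conv(\cM\cap B_{3r}(q))$. On $\cU:=\cU(\cP,r)$ define the
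weighted average
\[
  b(x):=\frac{\sum_{q\in\cP}w_q(x)\,\Pi_q(x)}{\sum_{q\in\cP}w_q(x)},
  \qquad w_q(x):=\max\{2r-\norm{x-q},\,0\}.
\]
The denominator is at least $r$, so $b$ is continuous. We move each $x\in\cU$
along two straight segments,
\[
  x\ \longrightarrow\ b(x)\ \longrightarrow\ \rho(b(x))\in\cM ,
\]
and check that each segment lies in a single ball of $\cU$.

\emph{The first segment.} Choose $p\in\cP$ with $x\in B_r(p)$. Every $q$ with
$w_q(x)>0$ satisfies $\norm{p-q}\le3r$, and hence
\begin{equation}\label{eq:K}
  p\in K_q\subset\conv(\cM\cap B_{6r}(p)).
\end{equation}
By \eqref{eq:proj}, $\norm{\Pi_q(x)-p}\le\norm{x-p}$ for each such $q$.
Averaging gives $\norm{b(x)-p}\le\norm{x-p}$, so both ends of the segment lie in
$B_r(p)$.

\emph{The second segment.} By \eqref{eq:K}, $b(x)\in\conv(\cM\cap B_{6r}(p))$.
So $b(x)\in W$, and part 1 of Lemma \ref{lem:flat} gives
$\norm{b(x)-\rho(b(x))}\le6\eps r<\alpha r$. By hypothesis, some $p'\in\cP$ is
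within distance $(1-\alpha)r$ of the point $\rho(b(x))\in\cM$. Both ends of the
segment therefore lie in the interior of $B_r(p')$.

Finally, if $x\in\cM$ then $x\in K_q$ whenever $w_q(x)>0$, so
$x=b(x)=\rho(b(x))$. Traversing the first segment for $t\in[0,\frac12]$ and the
second for $t\in[\frac12,1]$ thus defines a deformation retraction of $\cU$ onto
$\cM$. If $\norm{x-p}<r$, then the first segment also lies in the interior of
$B_r(p)$, so the same homotopy works for open balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\alpha$ so small that $a=(1-\alpha)^{2m+1}C\omega_m\fmin$ exceeds $1$ in
part 1, and exceeds $2$ in part 2. Let $E_n$ be the event that
$\cM\subset\cU(\cP_n,(1-\alpha)\ell_n)$. On $E_n$, Proposition
\ref{prop:retract} shows that $\cU(\cP_n,r)$ deformation retracts onto $\cM$ for
every $r\in[\ell_n,r_0]$, and this interval contains $r_n$ for all large $n$. By
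Proposition \ref{prop:cover}, $\prob{E_n^c}=O(n^{1-a})$. For $a>1$ this tends to
zero, which proves part 1. For $a>2$ it is summable, and the Borel--Cantelli
lemma proves part 2.
\end{proof}

\end{document}
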